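# Classified matchings: ratio (Δ+2)/3 + ε for unit weights and below (Δ+1)/2 for general weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar, Louis, Nasre and Nimbhorkar gave a (Δ+1)-approximation for matching items to platforms when each item belongs to at most Δ laminar families of group quotas per platform. For every fixed Δ ≥ 2, we obtain ratio (Δ+2)/3 + ε for unit weights and a ratio strictly below (Δ+1)/2 for arbitrary weights. For Δ = 2, this improves the best available ratios from 3/2 + ε to 4/3 + ε, and from √3 + ε to below 3/2. The same method breaks the 3/2 barrier for weighted 3-set packing.

## 1. Introduction

### 1.1 The problem

In *classified maximum matching* (CMM) [1], we are given a set $E$ of $n$ item–platform pairs with weights $w\ge0$. We call these pairs *elements*. A *class* is a set $C$ of elements at one item or platform, with an integer quota $q_C$. A set $S\subseteq E$ is *feasible* if $|S\cap C|\le q_C$ for every class. We seek a feasible set of maximum weight.

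The classes are given grouped into laminar families. An element *belongs to* a family if it lies in one of its classes. Put $k=\Delta+1$. There are two models.

* **Many-to-one.** Each item is used at most once, each platform has a total quota, and each element belongs to at most $\Delta$ further laminar families at its platform. We regard the item constraints as one additional family and the total quotas as another.
* **Many-to-many.** Each element belongs to at most $k$ families, counting all constraints at both its ends. This includes $k$-set packing, where the elements are the sets and each point gives a class of quota 1.

Throughout, $k\ge3$ is fixed and approximation ratios are at least 1. Elements that are infeasible on their own, and empty classes, are deleted.

### 1.2 Previous results

Theorem 2 of [1] gives ratio $k$. Better bounds follow from work on matchoids and set packing.

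* **Unit weights.** Local search gives $k/2+\varepsilon$, by Hurkens and Schrijver [2] for set packing and by Lee, Sviridenko and Vondrák [3] for matchoids.
* **General weights.** CMM is a $k$-exchange system in the sense of [4], so single-phase local search analyses for set packing carry over. These give $(k+1)/2+\varepsilon$ (Berman [5]), improved by Thiery and Ward [6], and $\sqrt3+\varepsilon$ for $k=3$ (Thiery [7]). None goes below $k/2$.
* **Large $k$.** Following [8, 9, 10], the paper [11] obtains $(1/4+o(1))k$ for weighted $k$-matchoids. It also shows that the constant $1/4$ is optimal unless NP ⊆ BPP.
* **Set packing.** Cygan [12] obtains $(k+1)/3+\varepsilon$ for unit weights. For weighted 3-set packing, Tong and Xu [13] obtained 1.6908. Wang, Yu and Yu [14] then obtained $3/2+\varepsilon$ and showed that their framework cannot beat $3/2$. Their second phase uses the fact that conflicts are pairwise, which fails for general quotas. See [15, 16, 17] for weighted $k$-set packing with general $k$.

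Since [11] settles the leading constant as $k\to\infty$, we study small fixed $k$. This is the regime that motivates [1], whose experiments have $\Delta=2$.

### 1.3 New results

**Theorem 1.** For every fixed $k=\Delta+1\ge3$ there is a constant $\delta_k>0$ such that randomized polynomial-time algorithms achieve the following ratios with high probability.

* **(a)** $(k+1)/3+\varepsilon$ for unit weights, in both models, for every fixed $\varepsilon>0$.
* **(b)** $k/2-\delta_k$ for arbitrary weights in the many-to-one model.
* **(c)** $k/2-\delta_k$ for arbitrary weights in the many-to-many model if $k\ge4$, and $1.53$ if $k=3$.
* **(d)** $3/2-\delta_3$ for weighted 3-set packing.

The quotas and the depths of the laminar families are unrestricted. For $k=3$ the comparison is as follows.

| Problem | [1] | Best previous | This paper |
|---|---|---|---|
| CMM, unit weights | 3 | $3/2+\varepsilon$ | $4/3+\varepsilon$ |
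| Weighted many-to-one CMM | 3 | $\sqrt3+\varepsilon$ | below $3/2$ |
| Weighted many-to-many CMM | 3 | $\sqrt3+\varepsilon$ | $1.53$ |
| Weighted 3-set packing | 3 | $3/2+\varepsilon$ | below $3/2$ |

**Scope.** The constants $\delta_k$ are very small and have not been optimized. For sufficiently large $k$, the ratio of [11] is better than ours, and we claim no record for pure set packing with $k\ge4$. The greedy analysis of [1] also allows the grouping of classes into families to vary from element to element. We do not treat that variant.

**Method.** Part (a) uses Cygan's structural theorem and a new hashing scheme, based on colour-coding [18], that finds his logarithmic-size improvements under deeply nested quotas.

The weighted algorithm runs local search on a power of the weights, as in [5, 14]. It also calls the unit-weight algorithm on narrow weight ranges. The use of a unit-weight subroutine is due to Neuwohner [15], and shifted weight classes appear in [8]. The main new ingredients are a charging inequality and an outer loop that puts prices on items.

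## 2. The exchange graph

For a graph and a vertex set $X$, write $N(X)$ for the set of neighbours of $X$.

**Lemma 2.** Given feasible sets $A$ and $O$, one can construct in polynomial time a simple bipartite graph $H$ on disjoint copies of $A$ and $O$, and a matching $M_{\mathcal L}\subseteq H$ for each family $\mathcal L$, with these properties.

1. $H$ has maximum degree at most $k$. In the many-to-one model, each vertex has at most $k-1$ edges outside the matching of the item family.
2. The two copies of each element of $A\cap O$ form a component of $H$.
3. For $C\in\mathcal L$, at most $(|O\cap C|-|A\cap C|)_+$ elements of $O\cap C$ are not matched by $M_{\mathcal L}$ into $A\cap C$.
4. For every $X\subseteq O$, the set $(A\setminus N(X))\cup X$ is feasible.

*Proof.* In each family, first match the two copies of every common element that belongs to it. Then process its classes in order of increasing size. Within the current class $C$, pair unmatched vertices of $O$ with unmatched vertices of $A$ until one side is exhausted. By laminarity, every pair formed so far that meets $C$ lies inside $C$. This gives property 3.

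The total quotas in the many-to-one model are treated differently. On the non-common elements at one platform, the matchings of that platform's other families form a graph of maximum degree at most $\Delta$. Pad its smaller side with dummy vertices, and add edges to obtain a $\Delta$-regular bipartite multigraph. Take a perfect matching and discard the dummies. Together with the common pairs, this matching satisfies property 3 for the total quota. The degrees within the platform remain at most $\Delta$.

Let $H$ be the union of all the matchings. Properties 1 and 2 are immediate. By property 3,
$$|X\cap C|\le |N(X)\cap C|+(|O\cap C|-|A\cap C|)_+ .$$
Hence $(A\setminus N(X))\cup X$ has at most $\max(|A\cap C|,|O\cap C|)\le q_C$ elements in $C$. ∎

We call edges of the item matching *item edges*. Their endpoints use the same item.

## 3. Unit weights

We use the following result.

**Theorem 3 (Cygan [12]).** For $k\ge3$ and $\varepsilon>0$ there are constants $c_1,c_2$ with the following property. Let $H$ be a bipartite graph with sides $A,O$ and maximum degree at most $k$. If $|O|>((k+1)/3+\varepsilon)|A|$, then there is $X\subseteq O$ such that
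$$|N(X)|<|X|\le c_1\log(2+|A|+|O|)$$
and $H[X\cup N(X)]$ has pathwidth at most $c_2$.

Cygan states this for conflict graphs of $k$-set packing. To obtain the form above, represent each vertex by its set of incident edges, padded with private points.

### 3.1 Rounding the quotas

Fix a large integer $m$. For each class $C$, let its *unit* $u_C$ be the largest power of two not exceeding $\max\{1,q_C/(2m)\}$. Put $\bar q_C=u_C\lfloor q_C/u_C\rfloor$. Then
$$q_C<4mu_C,\qquad 2(u_C-1)\le\lfloor q_C/m\rfloor. \tag{1}$$

The algorithm works with the quotas $\bar q$. Repeatedly discard any class contained in another class of the same family with the same rounded quota, since its constraint is redundant. An element now lies in at most $4m$ classes of any given family and unit.

There is a set $O$ with
$$|O|\ge\Big(1-\frac{k+1}{m}\Big)\mathrm{OPT},\qquad |O\cap C|\le q_C-\lfloor q_C/m\rfloor\quad\text{for all }C. \tag{2}$$
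To construct it, take an optimal solution. For each family, list the solution's elements belonging to that family so that every class is an interval, and mark every $m$-th one. Delete all marked elements. Each element belongs to at most $k+1$ families, which gives the first bound. A class that had $j\le q_C$ elements keeps at most $j-\lfloor j/m\rfloor$, which is nondecreasing in $j$. This gives the second bound.

Let $A$ be the current $\bar q$-feasible solution, and define
$$\sigma_C=u_C\Big\lfloor\frac{\bar q_C-|A\cap C|}{u_C}\Big\rfloor .$$
Each of the two roundings loses at most $u_C-1$. So (1) and (2) give
$$(|O\cap C|-|A\cap C|)_+\le\sigma_C\le\bar q_C-|A\cap C|. \tag{3}$$

### 3.2 Options and resources

An *option* consists of an element $e\notin A$ and, for each family $\mathcal L$ to which $e$ belongs, at most one *$\mathcal L$-partner* in $A$. There are polynomially many options. An option uses one copy of each of the following *resources*:

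* the resource $e$, of capacity 1 and unit 1;
* for each $\mathcal L$-partner $a$, the resource $(a,\mathcal L)$, of capacity 1 and unit 1;
* each class $C\in\mathcal L$ that contains $e$ but contains no $\mathcal L$-partner of $e$, of capacity $\sigma_C$ and unit $u_C$.

A collection of options is *admissible* if it respects all capacities. Inserting its elements and deleting all its partners preserves $\bar q$-feasibility. Indeed, all but at most $\sigma_C$ of the elements inserted into $C$ have distinct partners in $C$.

Put $s=\lceil c_1\log(2+2n)\rceil$ and $S=(4m(k+1)+k+2)s$. For each unit $u$, any collection of at most $s$ options makes at most $S$ uses of resources with unit $u$.

Discard options that use a resource of capacity 0. Ignore resources of positive capacity and unit greater than $S$, since $s$ options cannot overload them. Each remaining resource has a *type* $(u,\sigma)$, where $u\le S$ is its unit and $\sigma\in\{u,2u,\dots,4mu\}$ is its capacity.

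For each type, create $\lceil4S/\sqrt u\rceil$ *buckets* of capacity $\sigma$. Assign each resource independently to a uniformly random bucket of its type. The load of a bucket is the total use of its resources. A collection of at most $s$ options that respects the bucket capacities is admissible.

**Lemma 4.** There are $e^{O(S)}$ load vectors that respect the bucket capacities. Any fixed admissible collection of at most $s$ options respects the bucket capacities with probability at least $e^{-4S}$.

*Proof.* The number of load vectors is at most
$$\prod_{u\le S}(4mu+1)^{20mS/\sqrt u}.$$
This is $e^{O(S)}$ because $u$ ranges over powers of two.

For each type, reveal the buckets of the used resources in order of decreasing use. A resource always fits into a bucket whose current load is at most $\sigma/2$. This is clear if its own use is at most $\sigma/2$. Otherwise all earlier resources have use above $\sigma/2$, so that bucket is empty.

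At most $2S/\sigma\le2S/u$ buckets have load above $\sigma/2$. Each resource therefore fits with conditional probability at least $1-1/(2\sqrt u)\ge e^{-1/\sqrt u}$. At most $S$ resources of each unit are used, and $\sum_u u^{-1/2}<4$. ∎

### 3.3 Proof of Theorem 1(a)

Consider states consisting of a load vector, a *bag* of at most $k(c_2+1)$ elements of $A$, and counters $i,j\in\{0,\dots,s\}$. Allow three transitions:

* add an element of $A$ to the bag and increase $j$;
* remove an element from the bag;
* apply an option whose partners are all in the bag, provided no bucket overflows, and increase $i$.

There are polynomially many states, because $S=O(\log n)$. A path from the empty state to a state with $i>j$ gives an admissible collection of $i$ options with at most $j$ distinct partners. Applying it enlarges $A$.

Suppose that $|O|>((k+1)/3+\varepsilon)|A|$. Apply Theorem 3 to the graph of Lemma 2. By property 2, we may remove common elements from $X$. The matchings $M_{\mathcal L}$ turn the elements of $X$ into options. These are admissible by property 3 and (3).

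Take a path decomposition of $H[X\cup N(X)]$ of width at most $c_2$. In every bag, replace each $o\in X$ by $N(o)$. The new bags have size at most $k(c_2+1)$, and each $N(o)$ lies in some bag. Each $a\in N(X)$ still occupies an interval of bags, because its old interval meets the interval of each of its neighbours in $X$.

Scanning these bags gives a path to a state with $i=|X|>|N(X)|=j$, provided no bucket overflows. By Lemma 4, this has inverse-polynomial probability.

Start from $A=\varnothing$, and repeat the search polynomially many times at each step. After at most $n$ improvements, $|O|\le((k+1)/3+\varepsilon)|A|$ holds, except with exponentially small probability. Use (2), take $m$ large, and rescale $\varepsilon$. ∎

## 4. A certificate of local optimality

The form of the next certificate, and the tree unfolding in its proof, come from Wang, Yu and Yu [14], who treat degree 3. We use a layering argument in the style of Baker [19] to obtain a uniform multiplicative error for every degree.

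**Lemma 5.** Let $H$ be a bipartite graph with sides $A,O$, maximum degree at most $k$, and positive vertex weights $\phi$. Let $h\ge2$ be an integer and put $\lambda=1-1/h$. Suppose that $\phi(X)\le\phi(N(X))$ for all $X\subseteq O$ with $|X|\le k^{2h}$.

Then every $o\in O$ has a neighbour, and there are numbers $t_a,F_{oa}\ge0$ such that
$$\phi(a)=t_a+\sum_{o\in N(a)}F_{oa}\qquad(a\in A), \tag{4}$$
$$\lambda\phi(o)\le\sum_{a\in N(o)}(F_{oa}+t_a)-\max_{a\in N(o)}t_a\qquad(o\in O). \tag{5}$$

*Proof.* The first claim follows by taking $X=\{o\}$.

Unfold $H$ into the tree of non-backtracking walks from a vertex of $A$. Each walk is a copy of its last vertex and inherits its weight. We claim that every finite set $Z$ of $O$-copies satisfies
$$\lambda\phi(Z)\le\phi(N(Z)), \tag{6}$$
where the neighbourhood is taken in the tree.

First suppose $|Z|\le k^{2h}$. Let $X_j$ be the set of vertices with at least $j$ copies in $Z$. If $oa$ is an edge of $H$, then distinct copies of $o$ are adjacent to distinct copies of $a$. Thus every vertex of $N(X_j)$ has at least $j$ copies in $N(Z)$, and
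$$\phi(Z)=\sum_j\phi(X_j)\le\sum_j\phi(N(X_j))\le\phi(N(Z)).$$

Now let $Z$ be any finite set. The $O$-copies lie at depths $2j+1$. Delete all those with $j$ in one residue class modulo $h$, chosen so that $Z$ loses at most $\phi(Z)/h$ of its weight. Each remaining component has at most $k^{2h}$ vertices and contains all neighbours of its $O$-copies. Summing the previous bound over the components proves (6).

Next put $F^0=0$ and
$$F^{i+1}_{oa}=\Big(\lambda\phi(o)-\sum_{b\in N(o)\setminus\{a\}}\Big(\phi(b)-\sum_{o'\in N(b)\setminus\{o\}}F^i_{o'b}\Big)\Big)_+ .$$
The update is monotone, so the sequence is nondecreasing. By induction, $F^i_{oa}=\lambda\phi(Z)-\phi(N(Z)\setminus\{a\})$ for some finite, possibly empty, set $Z$ in the branch through $o$ of the tree rooted at $a$. Applying (6) to the union of these sets over $o\in N(a)$ gives $\sum_oF^i_{oa}\le\phi(a)$.

Hence $F^i$ converges to a fixed point $F$, and (4) defines numbers $t_a\ge0$. For every $a\in N(o)$, the fixed-point equation gives
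$$F_{oa}\ge\lambda\phi(o)-\sum_{b\in N(o)\setminus\{a\}}(t_b+F_{ob}).$$
Choosing $a$ with the largest $t_a$ gives (5). ∎

## 5. The weighted local search

### 5.1 Parameters

We treat four cases together. Each case specifies an exponent $r$, a target fraction $\beta$, and a number $\mu$. It also specifies a set of *priced* classes of quota 1, such that every element lies in exactly $\pi$ of them. For set packing, pad every set to three points using private points.

Every vertex of $A$ has $k$ *slots*, each with two parameters $(\omega,\nu)$. Over the $k$ slots, $\sum\omega=\sum\nu=1$.

| Case | $r$ | $\beta$ | Priced classes | $\pi$ | $\mu$ | Slots $(\omega,\nu)$ |
|---|---|---|---|---|---|---|
| I. $k\ge4$, either model | $5/9$ | $2/k$ | none | 0 | 0 | all $(1/k,1/k)$ |
| II. $k=3$, many-to-many | $0.613$ | $1/1.53$ | none | 0 | 0 | all $(1/3,1/3)$ |
| III. $k=3$, many-to-one | $4/5$ | $2/3$ | items | 1 | $2/7$ | one item slot $(1/7,1/15)$, two others $(3/7,7/15)$ |
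| IV. 3-set packing | $4/5$ | $2/3$ | points | 3 | $1/9$ | all $(1/3,1/3)$ |

In the exchange graph, the edges at $a\in A$ occupy distinct slots of $a$ and inherit their parameters. In Case III, an edge occupies the item slot exactly when it is an item edge. This is possible by property 1 of Lemma 2.

Let $z_A(e)$ be the number of priced classes that contain $e$ and meet $A$. Define
$$c_A(e)=\beta+\mu\big(\pi\beta-z_A(e)\big).$$
In all four cases, $0<c_A(e)\le1$. The aim of this section is the following statement.

**Proposition 6.** In each case there are rational constants $\kappa>0$ and $D\ge1+\kappa$, with $D\beta<\beta+\kappa$, for which the following holds. Given weights $v\ge0$, a randomized polynomial-time algorithm finds a feasible set $A$ of positive-weight elements such that, with high probability, every feasible $O$ satisfies
$$\sum_{o\in O}\big(c_A(o)+\kappa\big)v(o)\le D\,v(A). \tag{7}$$

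We first check the numerical properties of the table. Put $g=1/(1-r)$.

**Lemma 7.** Let $o\in O$ have at least one edge in the exchange graph, and put $c=c_A(o)$.

* **(P1)** Every edge at $o$ satisfies $c^g+(\nu-\omega)_+^g/\nu^{g-1}<\nu$.
* **(P2)** The $\omega$-values of any two edges at $o$ sum to at least $c$.
* **(P3)** The $\omega$-values of any $i\ge3$ edges at $o$ sum to more than $c(i-1)^r$.

*Proof.* **Case I.** Here $c=2/k$. Condition (P1) says $k^r>2$, which holds because $k\ge4$ and $r>1/2$. Condition (P2) is an equality. Condition (P3) says $(i-1)^{5/9}<i/2$. It holds at $i=3$ because $2^5<(3/2)^9$, and the left side has derivative below $1/2$ for $i\ge3$.

**Case II.** Condition (P2) holds because $c<2/3$. Conditions (P1) and (P3) say that $3^{0.387}$ and $2^{0.613}$ are below $1.53$. Their natural logarithms are below $0.42517$ and $0.42490$ respectively, while $\ln1.53>0.42526$.

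**Case III.** We always have $c\le6/7$. If $o$ has an item edge, then $c=4/7$. This gives (P2). Condition (P1) follows from
$$(4/7)^5<0.061<1/15,\qquad (6/7)^5+\frac{(4/105)^5}{(7/15)^4}<0.463<7/15.$$
If $o$ has three edges, one is an item edge. So (P3) says $2^{4/5}\cdot4/7<1$, or equivalently $16384<16807$.

**Case IV.** Each edge at $o$ comes from a different point of $o$ covered by $A$. So $z_A(o)$ is at least the degree of $o$. For degrees 1, 2 and 3, this gives $c\le7/9$, $c\le2/3$ and $c\le5/9$, respectively. The conditions follow from $(7/9)^5<1/3$ and $5/9<4/7<2^{-4/5}$. ∎

### 5.2 The algorithm

For now, assume that $\phi(e)=v(e)^{1/r}$ is a positive integer bounded by a polynomial in $n$. Section 5.5 removes this assumption.

Fix rationals
$$(k+1)/3<\gamma_0<\gamma_1<\gamma_2<1/\beta .$$
For a small rational $\zeta\in(0,1)$, put $b=1+\zeta$ and $L=\lceil\zeta^{-1/2}\rceil$. As $\zeta\to0$, we have $L\to\infty$ and $b^L\to1$. Fix $\zeta$ so small that $L>2$, $k(\zeta b^L)^{1/r}<1$, and
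$$\gamma_0\,\Gamma\,b^L\frac{L}{L-2}\le\gamma_1,\qquad\text{where }\ \Gamma=\frac{b^{L/r}}{1-k(\zeta b^L)^{1/r}}. \tag{8}$$
The integer $h$ is chosen later.

Start from $A=\varnothing$, and apply the following moves as long as one of them increases $\phi(A)$.

**Swap.** Insert at most $k^{2h}$ elements and delete at most $k^{2h+1}$, keeping feasibility.

**Window move.** For an integer $i$, let $W_i=\{e:b^i\le v(e)<b^{i+L}\}$. Call $e$ *$i$-light* if $v(e)\le\zeta b^{i+L}$. The move for a nonempty $W_i$ is as follows.

1. Let $K$ consist of the elements of $A$ that are neither in $W_i$ nor $i$-light.
2. Run the algorithm of Theorem 1(a), with ratio $\gamma_0$, on $W_i$ with quotas $q_C-|K\cap C|$. Let $Y$ be its output.
3. Form the exchange graph of $A$ and $K\cup Y$. Propose the solution $(A\setminus(W_i\cup N(Y)))\cup Y$.

The proposal is feasible by Lemma 2. By property 2, $N(Y)$ avoids $K$. Outside $W_i$, the move therefore deletes only $i$-light elements, and at most $k|Y|$ of them.

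There are polynomially many moves and polynomially many improvements. By repetition, all calls to the unit-weight algorithm succeed with high probability, and we assume that they do.

Let $A$ be the final solution and $O$ any feasible set, and take their exchange graph. Call a neighbour $a$ of $o\in O$ *close* if $b^{-1}\le v(a)/v(o)\le b$. Call $o$ *regular* if each of its neighbours is close or has weight at most $\zeta v(o)$. Let $R\subseteq O$ be the set of regular elements.

### 5.3 Window moves bound the regular elements

**Lemma 8.** $v(R)\le\gamma_1v(A)$.

*Proof.* Let $R_i$ consist of the elements of $R\cap W_i$ whose close neighbours all lie in $W_i$. Consider the last, unsuccessful attempt at window move $i$.

Every neighbour of $R_i$ is in $W_i$ or is $i$-light. So $K\cup R_i$ is feasible by Lemma 2, and $|R_i|\le\gamma_0|Y|$. Since the move does not increase $\phi$,
$$|Y|\big(b^{i/r}-k(\zeta b^{i+L})^{1/r}\big)\le|A\cap W_i|\,b^{(i+L)/r}.$$
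Hence $|R_i|\le\gamma_0\Gamma|A\cap W_i|$.

Every element lies in exactly $L$ windows. If $o$ is regular and $b^j\le v(o)<b^{j+1}$, then $o\in R_i$ for the $L-2$ indices $j+2-L\le i\le j-1$. Therefore
$$(L-2)b^{-L}v(R)\le\sum_ib^i|R_i|\le\gamma_0\Gamma\sum_ib^i|A\cap W_i|\le\gamma_0\Gamma L\,v(A).$$
Now apply (8). ∎

### 5.4 The charging inequality

**Lemma 9.** There is a rational $\kappa\in(0,1]$, independent of $h$ and of the instance, with the following property. If $\lambda=1-1/h$ satisfies $\lambda^r\ge1-\zeta/4$, then
$$\sum_{o\in O}c_A(o)v(o)+\kappa\,v(O\setminus R)\le\lambda^{-r}v(A).$$

*Proof.* No swap improves $\phi(A)$. So Lemmas 2 and 5 give numbers $t_a,F_{oa}$ satisfying (4) and (5).

Conditions (P1) and (P3) are finitely many strict inequalities. Choose $\eta\in(0,1]$ so that they remain true when $c$ is replaced by $c'=c+\eta$. Put $\vartheta=\eta/4$.

For an edge $oa$ with parameters $(\omega,\nu)$, write $t=t_a$ and $F=F_{oa}$. Define
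$$\chi_{oa}=\nu(t+F/\nu)^r+(\omega-\nu)t^r,\qquad \chi^*_{oa}=(1-\vartheta)\chi_{oa}+\vartheta\,\omega\,v(a).$$

**Step 1: the total charge at $a$.** Give each unused slot the value $F=0$, for which $\chi=\omega t^r\ge0$. Since $\sum\omega=\sum\nu=1$, concavity and (4) give
$$\sum_o\chi_{oa}\le\Big(t_a+\sum_oF_{oa}\Big)^r=v(a).$$
Consequently,
$$\sum_o\chi^*_{oa}\le v(a). \tag{9}$$

From now on, fix $o$ and put $c=c_A(o)$.

**Step 2: a bound for one edge.** For every edge $oa$ and every $x\in[0,t]$, we claim that
$$\chi_{oa}\ge\omega x^r+c'\big((x+F)^r-x^r\big). \tag{10}$$
The right side is convex in $x^r$, because $(x+F)^r$ is the $\ell_{1/r}$-norm of $(x^r,F^r)$. It suffices to check $x=t$ and $x=0$.

For $x=t$, the two sides agree at $F=0$. Condition (P1) gives $c'\le\nu^{1-r}$. The derivatives in $F$ therefore satisfy
$$r(t+F/\nu)^{r-1}\ge r\nu^{1-r}(t+F)^{r-1}\ge rc'(t+F)^{r-1}.$$

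For $x=0$, Hölder's inequality and (P1) give
$$c'F^r+(\nu-\omega)_+t^r\le\Big((c')^g+\frac{(\nu-\omega)_+^g}{\nu^{g-1}}\Big)^{1/g}(F+\nu t)^r\le\nu(t+F/\nu)^r .$$
This proves (10).

**Step 3: summing at $o$.** Number the neighbours of $o$ as $1,\dots,d$, with $t_1\ge\dots\ge t_d$, and index the edge quantities in the same way. If $d=1$, put $t_2=0$. Set
$$x_j=\min(t_j,t_2),\qquad \tau=t_2^r,\qquad T=\sum_{j=2}^dt_j,\qquad Q=T+\sum_{j=1}^dF_j .$$
By (5), $y:=\lambda^rv(o)\le Q^r$. Also $\tau\le Q^r$.

Apply (10) with $x=x_j$. Since $x_j\le T$, concavity gives
$$(x_j+F_j)^r-x_j^r\ge\Big(T+\sum_{l\le j}F_l\Big)^r-\Big(T+\sum_{l<j}F_l\Big)^r .$$
Summing over $j$ yields
$$\sum_j\chi_j\ge\sum_j\omega_jx_j^r+c'(Q^r-T^r). \tag{11}$$

We next show that
$$c'T^r\le\sum_j\omega_jx_j^r+\eta\tau . \tag{12}$$
This is trivial for $d=1$. For $d\ge2$, the vector $(x_1^r,\dots,x_d^r)$ is nonincreasing and its first two entries equal $\tau$. It is therefore a nonnegative combination of vectors $(1,\dots,1,0,\dots,0)$ with $i\ge2$ ones.

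The right side of (12) is linear in this vector, and $T^r$ is the $\ell_{1/r}$-norm of its last $d-1$ entries. By the triangle inequality, it suffices to check these 0–1 vectors. For $i=2$, the inequality is (P2). For $i\ge3$, it follows from (P3) with $c'$ in place of $c$.

Combining (11) and (12), we obtain
$$\sum_j\chi_j\ge cQ^r+\eta(Q^r-\tau). \tag{13}$$

**Step 4: irregular elements receive extra charge.** Let $v_j$ be the weight of neighbour $j$. By (4), $v_j\ge t_j^r$. Hence every term of
$$B=\sum_{j\le\min(2,d)}(v_j-\tau)+\sum_{j\ge3}v_j$$
is nonnegative. Let $\omega_{\min}$ be the smallest $\omega$-value of a slot. By (P2), or because $\tau=0$ when $d=1$,
$$\sum_j\omega_jv_j\ge c\tau+\omega_{\min}B .$$
Combine this with (13). Since $(1-\vartheta)\eta-\vartheta c\ge\eta/2$, we get
$$\sum_j\chi_j^*\ge cQ^r+\frac\eta2(Q^r-\tau)+\vartheta\omega_{\min}B\ge cy+\eta_1G, \tag{14}$$
where
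$$G=(Q^r-y)+(Q^r-\tau)+B\ge0.$$
Here $\eta_1>0$ is a rational constant no larger than $\eta/2$, $\vartheta\omega_{\min}$, or any possible value of $c$.

We have $|v_j-y|\le G$ for $j\le\min(2,d)$, and $v_j\le G$ for $j\ge3$. Suppose $G\le\zeta y/4$. Then each neighbour $j\ge3$ has weight at most $\zeta v(o)$. Each neighbour $j\le2$ satisfies
$$b^{-1}\le(1-\zeta/4)^2\le v_j/v(o)\le1+\zeta/4\le b .$$
So $o$ is regular.

Put $\kappa=\eta_1\zeta/4$. By (14), every $o$ receives charge at least $c_A(o)\lambda^rv(o)$, and every irregular $o$ receives at least $\kappa\lambda^rv(o)$ more. Sum over $o$ and use (9). ∎

### 5.5 Proof of Proposition 6

Put $D=1+\kappa\gamma_2$. Then $D\ge1+\kappa$ and $D\beta<\beta+\kappa$. Choose $h$ so large that $\lambda^r\ge1-\zeta/4$ and
$$D_0:=\lambda^{-r}+\kappa\gamma_1<D .$$
Lemmas 8 and 9 give (7), with $D_0$ in place of $D$, under the integrality assumption of Section 5.2.

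Now let $v\ge0$ be arbitrary. If $v=0$, return the empty set. Otherwise, scale so that $\max v=U$, a large constant multiple of $n$. Put $\phi=\lfloor v^{1/r}\rfloor$ and $\hat v=\phi^r$, so that $v-1\le\hat v\le v$. Discard the elements with $\phi=0$ and run the algorithm on $\hat v$. Since $c_A+\kappa\le2$, every feasible $O$ satisfies
$$\sum_{o\in O}(c_A(o)+\kappa)v(o)\le D_0v(A)+2n .$$
Applying the guarantee for $\hat v$ to a heaviest singleton gives $\kappa(U-1)\le D_0v(A)$. If $U/n$ is a sufficiently large constant, then $2n\le(D-D_0)v(A)$. This proves (7). ∎

## 6. Prices: proof of Theorem 1(b)–(d)

In Cases I and II we have $c_A\equiv\beta$. Proposition 6 with $v=w$ then gives ratio $D/(\beta+\kappa)<1/\beta$.

In Cases III and IV, the coefficient $c_A(o)$ is small when $A$ occupies the priced classes of $o$. We use prices to prevent this from happening too often. The update is projected gradient descent, and (16) below is the standard regret estimate [20]. The additional observation is (17): the same update controls occupancy when it is weighted by the changing reduced weight of any fixed element.

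Scale so that $\max w=1$. Let $O$ be an optimal solution, so $w(O)\ge1$. Define
$$\theta=\frac{\beta+\kappa+\mu\pi\beta}{D+\mu\pi}.$$
The bounds on $D$ give $\beta<\theta<1$. Moreover,
$$c_A(e)+\kappa=D\theta-\mu\big(z_A(e)-\pi\theta\big). \tag{15}$$

Let $M=\lceil14n/(\theta-\beta)\rceil$. Each priced class $C$ starts with price $p_1(C)=0$. Let $P_i(e)$ be the sum of $p_i(C)$ over the priced classes containing $e$. For $i=1,\dots,M^2$, do the following.

1. Apply Proposition 6 to $v_i=(w-P_i)_+$, obtaining $A_i$.
2. For each priced class $C$, set
$$p_{i+1}(C)=\Big(p_i(C)+\frac{|A_i\cap C|-\theta}{M}\Big)_+ .$$

Return the set $A_i$ of largest $w$-weight. This takes polynomial time, and all the calls succeed with high probability. Write $\langle\cdot\rangle$ for the average over the $M^2$ rounds.

**The price part.** A priced class has quota 1, so
$$p_{i+1}(C)^2\le p_i(C)^2+\frac2M\,p_i(C)\big(|A_i\cap C|-\theta\big)+\frac1{M^2}.$$
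Summing over $i$ gives $\langle p_i(C)(|A_i\cap C|-\theta)\rangle\ge-1/(2M)$. There are at most $3n$ priced classes, and $\sum_Cp_i(C)\ge P_i(O)$ because $O$ is feasible. Hence
$$\langle P_i(A_i)\rangle\ge\theta\langle P_i(O)\rangle-\frac{3n}{2M}. \tag{16}$$

**The reduced-weight part.** Fix $o\in O$ and put $d_i=z_{A_i}(o)-\pi\theta$, so $|d_i|\le3$. The update gives $P_{i+1}(o)\ge P_i(o)+d_i/M$. Thus $v_{i+1}(o)\le(v_i(o)-d_i/M)_+$, and
$$v_{i+1}(o)^2\le v_i(o)^2-\frac2M\,v_i(o)d_i+\frac9{M^2}.$$
Summing over $i$ and using $v_1(o)\le1$ gives
$$\big\langle v_i(o)\big(z_{A_i}(o)-\pi\theta\big)\big\rangle\le\frac5M. \tag{17}$$
By (7), (15), (17) and $0\le\mu/D\le1$,
$$\langle v_i(A_i)\rangle\ge\theta\langle v_i(O)\rangle-\frac{5n}{M}. \tag{18}$$

**Adding the two parts.** Every element of $A_i$ has $v_i>0$, so $w(A_i)=v_i(A_i)+P_i(A_i)$. Also $w(O)\le v_i(O)+P_i(O)$. Adding (16) and (18) gives
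$$\max_iw(A_i)\ge\theta\,w(O)-\frac{7n}{M}\ge\frac{\theta+\beta}{2}\,w(O).$$

In all four cases, the ratio is therefore a constant strictly below $1/\beta$. Cases I and III give part (b), Cases I and II give part (c), and Case IV gives part (d). Take $\delta_3$ to be the smaller of the gains in Cases III and IV. ∎
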